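\documentclass[fleqn,3p,onecolumn,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\kt}{\widetilde{\kappa}_{\mathrm{tr}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eb}{\bar{\varepsilon}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}

\title{Models for finite Lorentz violation in the photon sector:\\
Isotropic modified Maxwell theory from a smooth spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isotropic modified Maxwell theory is consistent for $\kt\in(-1,1]$, but the
spacetime models proposed as its origin reproduce it only to first order in
$\kt$. We give explicit static periodic metrics on $\mathbb{R}^4$ for which
standard Maxwell--Dirac theory reduces, at long wavelengths, to isotropic
modified Maxwell theory coupled to standard Dirac fields, with \emph{any}
prescribed $\kt\in(-1,1)$. The ratio of the photon velocity to the limiting
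fermion velocity is $I_0(2a)^{\pm1}/I_0(a)^2$, exactly in the amplitude $a$
of the metric modulation. The models with a ``fast'' and a ``slow'' photon
differ by one sign in the metric. We prove that there are no further
low-energy modes and that the reduction holds for the coupled nonlinear
field equations. Loop corrections are not considered.
\end{abstract}
\end{frontmatter}

Isotropic modified Maxwell theory has the following Lagrange density and
photon dispersion law:
\begin{subequations}\label{eq:modmax}
\begin{align}
\mathcal{L}_{\gamma}&=\tfrac12\big[(1+\kt)\,\mathbf{E}^2-(1-\kt)\,\mathbf{B}^2\big]\,,
\label{eq:modmax-L}\\
\omega_\gamma(\mathbf{k})&=v_\gamma\,|\mathbf{k}|\,,\qquad
v_\gamma=\sqrt{\frac{1-\kt}{1+\kt}}\;.
\label{eq:modmax-v}
\end{align}
\end{subequations}
We set $\hbar=c=1$, where $c$ is the limiting velocity of the Dirac particles
to which the photon couples. Klinkhamer and Schreck~\cite{KS2011} showed that
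this theory is causal and unitary for $\kt\in(-1,1]$.

In an addendum~\cite{KS2012}, they pointed out two ways in which the theory
emerges from standard quantum electrodynamics (QED) on a nontrivial
spacetime. A dilute gas of defects~\cite{BK2007} gives a small positive
$\kt$. One-loop vacuum polarization in an expanding universe~\cite{DH1980}
gives a small negative $\kt$. As stressed in Ref.~\cite{KS2012}, both models
yield the dispersion law only to linear order in $\kt$. Later calculations
with defects~\cite{SST2013,Queiruga2017} also rest on expansions in small
parameters, as does the derivation of a slow photon from a periodically
modulated Higgs mass~\cite{GRS2010}. We know of no derivation of
\eqref{eq:modmax} at finite $\kt$ from the structure of spacetime alone.

Which finite values of $\kt$ can have such an origin? We show that all
consistent values can, apart from the endpoint $\kt=1$, where the photon
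ceases to propagate and which is reached only as a limit. Smooth small-scale
curvature suffices for both signs. We use the description of a metric as an
optical medium~\cite{Plebanski1960} and the methods of periodic
homogenization~\cite{BLP1978,APR2012}. The new ingredient is a class of
metrics on which the Maxwell and Dirac equations can both be averaged exactly.

The particle content is that of Ref.~\cite{KS2012}: a photon and minimally
coupled Dirac fields $\psi$, one charged (``electron'') and one neutral
(``neutrino''). We display a single Dirac field of charge $Q$ and mass
$m\geq0$; a sum over species changes nothing below. The background varies on
a short length scale $l$, and $c$ is the fermion velocity for
$m\ll|\mathbf{k}|\ll1/l$.\footnote{This is the velocity in the low-energy
Dirac action, which fixes the thresholds for photon decay and vacuum
Cherenkov radiation. It is also the definition used in Ref.~\cite{BK2007}.
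Reference~\cite{KS2012} takes $|\mathbf{k}|\to\infty$ in a local frame. In
the present models that limit lies outside the effective theory, and there
all fields follow the same light cone.}

Put $\xi=\mathbf{x}/l$ and let $\av{\cdot}$ be the average of a function that
is $2\pi$-periodic in $\xi_1,\xi_2,\xi_3$. Take four smooth positive periodic
functions $p(\xi_3)$, $q(\xi_1)$, $u(\xi_2)$, and $r(\xi_1,\xi_3)$, each with
average 1. The spacetime is $\mathbb{R}^4$ with line element
\begin{subequations}\label{eq:metric}
\begin{align}
ds^2&=dt^2-\sum_{i=1}^3 n_i^2\,(dx^i)^2\,,\qquad
n_i=\frac{w}{U_i}\,,\qquad w=\frac{U_1U_2U_3}{\av{U_1U_2U_3}}\,,\\
U_1&=u\,p\,,\qquad U_2=r\,,\qquad U_3=u\,q\,.
\end{align}
\end{subequations}
Repeated indices are not summed. Note that $\av{w}=\av{U_i}=1$ and that
$U_i$ does not depend on $\xi_i$.

Use temporal gauge, with $\mathbf{E}=-\partial_t\mathbf{A}$ and
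$\mathbf{B}=\curl\mathbf{A}$, where $\curl$ and $\dv$ always denote the flat
coordinate operators. The Maxwell density on \eqref{eq:metric} is
$\frac12\sum_i(\varepsilon_iE_i^2-B_i^2/\varepsilon_i)$, with
\begin{equation}\label{eq:eps}
\varepsilon_i=\frac{n_1n_2n_3}{n_i^2}=\frac{U_i^2}{\av{U_1U_2U_3}}\,,\qquad
\varepsilon\equiv\mathrm{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3)\,.
\end{equation}
The spin connection enters the Hermitian Dirac action only through its
totally antisymmetric part, which vanishes for a diagonal tetrad. A real
rescaling of $\psi$ passes through the symmetrized derivative. With
$\psi=(w/n_1n_2n_3)^{1/2}\chi$ and the usual Dirac matrices $\alpha_i,\beta$,
the Dirac density is therefore
$i\chi^\dagger[w(\partial_t+im\beta)+\sum_iU_i\alpha_i(\partial_i-iQA_i)]\chi$,
up to a total derivative. Here we have used $\partial_iU_i=0$. The exact
field equations are
\begin{subequations}\label{eq:MD}
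\begin{align}
&w\,(\partial_t+im\beta)\chi+\sum_iU_i\,\alpha_i\,(\partial_i-iQA_i)\chi=0\,,
\label{eq:dirac}\\
&\varepsilon\,\partial_t\mathbf{E}=\curl\mathbf{H}-\mathbf{J}\,,\qquad
J_i=Q\,U_i\,\chi^\dagger\alpha_i\chi\,,
\label{eq:ampere}\\
&\varepsilon\,\mathbf{H}=\curl\mathbf{A}\,,
\label{eq:H}\\
&\dv(\varepsilon\mathbf{E})=\rho\,,\qquad \rho=Q\,w\,\chi^\dagger\chi\,.
\label{eq:gauss}
\end{align}
\end{subequations}

The form \eqref{eq:metric} is chosen so that constant $\chi$, $\mathbf{E}$,
and $\mathbf{H}$ solve the free massless equations exactly, however strong
the curvature.\footnote{Some special structure is needed. A generic periodic
metric shifts the zero modes of the massless Dirac operator away from
zero~\cite{DLV2013}, and large deformations of a metric can create additional
zero modes~\cite{Hitchin1974}.} Define the \emph{effective equations} to be
\eqref{eq:MD} with $w\to1$, $U_i\to1$, and
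$\varepsilon\to\eb\equiv\av{\varepsilon}$. Since
$\av{U_1U_2U_3}=\av{u^2}\av{pqr}$, the averaged coefficients are
\begin{equation}\label{eq:epsbar}
\eb_1=\frac{\av{p^2}}{\av{pqr}}\,,\qquad
\eb_2=\frac{\av{r^2}}{\av{u^2}\av{pqr}}\,,\qquad
\eb_3=\frac{\av{q^2}}{\av{pqr}}\,.
\end{equation}
The effective equations describe a standard flat-space Dirac field, minimally
coupled to a photon with a different light cone. They are the long-wavelength
limit of \eqref{eq:MD} in the following two senses, for every metric of the
form \eqref{eq:metric}.

\medskip\noindent
\textbf{Result I (spectrum).} \emph{For $Q=0$, two photon polarizations and
four Dirac bands, with Bloch momentum $\mathbf{k}$, obey}
\begin{subequations}\label{eq:bands}
\begin{align}
\omega_\gamma^2&=\frac{\mathbf{k}\cdot\eb\,\mathbf{k}}{\det\eb}\;
\big[1+\mathsf{O}(|\mathbf{k}|l)\big]\,,\label{eq:bands-photon}\\
\omega_\psi^2&=m^2+|\mathbf{k}|^2\,\big[1+\mathsf{O}(|\mathbf{k}|l)\big]\,.
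\label{eq:bands-dirac}
\end{align}
\end{subequations}
\emph{There is a constant $C_0>0$ such that $\omega_\gamma^2$ and
$\omega_\psi^2-m^2$ are at least $C_0|\mathbf{k}|^2$ on these bands,
throughout the Brillouin zone, and at least $C_0/l^2$ on all other bands.}

\medskip\noindent
\textbf{Result II (interactions).} \emph{Take any smooth solution
$(\chi,\mathbf{A},\mathbf{E},\mathbf{H})$ of the effective equations for
$0\leq t\leq T$ in a periodic box of side $L$.\footnote{As usual in a
periodic box, the right-hand side of \eqref{eq:gauss} is then $\rho$ minus
its box average.} Let $l=L/(2\pi N)$ with integer $N$. For all sufficiently
large $N$, the exact equations \eqref{eq:MD} have a smooth solution on the
same time interval which differs from the given one by $\mathsf{O}(l)$,
uniformly in $t$ and $\mathbf{x}$.}

\medskip
The proofs are given in \ref{app:spectrum} and \ref{app:dynamics}. Neither
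assumes that the metric is close to flat, and the second does not assume that
the charge or the fields are small.

Suppose now that $\eb_1=\eb_2=\eb_3\equiv1/v_\gamma$. The effective photon
density is $\frac12(\mathbf{E}^2/v_\gamma-v_\gamma\mathbf{B}^2)$. It becomes
precisely \eqref{eq:modmax-L} for the rescaled field $\mathbf{A}'$, with
\begin{equation}\label{eq:dictionary}
\kt=\frac{1-v_\gamma^2}{1+v_\gamma^2}\,,\qquad
\mathbf{A}=(1-\kt^2)^{1/4}\mathbf{A}'\,,\qquad Q'=(1-\kt^2)^{1/4}\,Q\,,
\end{equation}
where $Q'$ is the effective charge. It remains to find profiles that make
$\eb$ isotropic. With the modified Bessel function
$I_0(a)=\av{e^{a\cos\theta}}$, define
\begin{equation}\label{eq:f}
f_a(\theta)=\frac{e^{a\cos\theta}}{I_0(a)}\,,\qquad
\tau(a)\equiv\av{f_a^2}=\frac{I_0(2a)}{I_0(a)^2}\,,\qquad
\av{f_af_{-a}}=\frac{1}{I_0(a)^2}\,.
\end{equation}
The function $\ln I_0$ is even and strictly convex, so both $I_0$ and $\tau$
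increase strictly from 1 for $a\geq0$. Both are unbounded, with
$\tau(a)\sim\sqrt{\pi a}$. For $a\geq0$, choose
\begin{equation}\label{eq:profiles}
p=f_a(\xi_3)\,,\quad q=f_a(\xi_1)\,,\quad u=f_a(\xi_2)\,,\quad
r=f_{\pm a}(\xi_1)\,f_{\pm a}(\xi_3)\,.
\end{equation}
Then $\av{p^2}=\av{q^2}=\av{u^2}=\tau$ and $\av{r^2}=\tau^2$. All three
entries of \eqref{eq:epsbar} equal $\tau/\av{pqr}$, as required.

The first model has the upper sign in \eqref{eq:profiles}, so that
$\av{pqr}=\tau^2$. It has a fast photon:
\begin{equation}\label{eq:fast}
v_\gamma=\frac{I_0(2a)}{I_0(a)^2}\,,\qquad
\kt=-\,\frac{I_0(2a)^2-I_0(a)^4}{I_0(2a)^2+I_0(a)^4}
=-\frac{a^2}{2}+\mathsf{O}(a^4)\,.
\end{equation}
As $a$ runs over $[0,\infty)$, every $\kt\in(-1,0]$ occurs exactly once. The
effect is classical, and the electron and the neutrino have the same limiting
velocity. No signal leaves the light cone of the metric \eqref{eq:metric}.
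Long waves of different spin simply average the geometry differently.

The second model has the lower sign, so that $\av{pqr}=I_0(a)^{-4}$. It has a
slow photon:
\begin{equation}\label{eq:slow}
v_\gamma=\frac{1}{I_0(2a)\,I_0(a)^2}\,,\qquad
\kt=\frac{I_0(2a)^2\,I_0(a)^4-1}{I_0(2a)^2\,I_0(a)^4+1}
=\frac{3a^2}{2}+\mathsf{O}(a^4)\,.
\end{equation}
Now every $\kt\in[0,1)$ occurs exactly once. In neither model does $\kt$
depend on $l$, $m$, or $Q$. For example, $a=1$ gives $\kt\approx-0.34$ in the
first model and $\kt\approx0.86$ in the second.\footnote{The air-shower
bounds $-6\times10^{-21}<\kt<3\times10^{-20}$ of Ref.~\cite{DNR} correspond
to $a\lesssim10^{-10}$ in either model, provided $l$ is well below the
wavelengths probed.}

The sign in \eqref{eq:fast} has a general explanation. The spatial metric of
the first model is proportional to $\sum_if_a(\xi_i)^2(dx^i)^2$, so it is
conformally flat. Consider any metric $dt^2-w(\xi)^2d\mathbf{x}^2$ with
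smooth positive periodic $w$ and $\av{w}=1$. Its field equations are
\eqref{eq:MD} with $U_i=1$ and $\varepsilon_i=w$, and the argument of
\ref{app:spectrum} again gives \eqref{eq:bands-dirac}. The effective
permittivity and permeability are both given by the classical homogenization
formula~\cite{BLP1978}
\begin{equation}\label{eq:variational}
\mathbf{e}\cdot\varepsilon_{\mathrm{eff}}\,\mathbf{e}
=\min_{\phi\ \mathrm{periodic}}\av{w\,|\mathbf{e}+\nabla_\xi\phi|^2}
\leq|\mathbf{e}|^2\,.
\end{equation}
Equality means that $\phi=0$ is the minimizer, that is,
$\mathbf{e}\cdot\nabla_\xi w=0$. Hence conformally flat slices never give a
slow photon, and an isotropic $\varepsilon_{\mathrm{eff}}$ has $\kt<0$ unless
$w$ is constant.

The construction is not limited to the isotropic case: any three positive
numbers $\eb_1,\eb_2,\eb_3$ can be obtained from \eqref{eq:epsbar}. To see
this, fix $\sigma>\max\{1,1/\eb_1,1/\eb_3,1/(\eb_1\eb_3)\}$. Take
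$p=f_a(\xi_3)$ and $q=f_{a'}(\xi_1)$ with $\tau(a)=\sigma\eb_1$ and
$\tau(a')=\sigma\eb_3$. Then
\begin{equation}
\min(pq)<1<\sigma<\av{p^2}\av{q^2}\leq\max(pq)\,.
\end{equation}
For $r_\pm=f_{\pm\nu a}(\xi_3)f_{\pm\nu a'}(\xi_1)$ and $\nu\to\infty$, the
averages $\av{pqr_+}$ and $\av{pqr_-}$ tend to $\max(pq)$ and $\min(pq)$. For
large $\nu$, some convex combination $r$ of $r_+$ and $r_-$ therefore has
$\av{pqr}=\sigma$, together with
$\av{r^2}\geq\frac12\tau(\nu a)\tau(\nu a')\geq\sigma\eb_2$. The choice
$u=f_{a''}(\xi_2)$ with $\tau(a'')=\av{r^2}/(\sigma\eb_2)$ completes the
argument. Allowing for a rotation, the photon can thus have any constant
metric $dt^2-\sum_{i,j}h_{ij}\,dx^idx^j$ with $h$ positive definite, while
the fermions have the Minkowski metric. This covers the six parity-even
nonbirefringent parameters at finite values.

Three limitations should be noted. First, the metric is a prescribed
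background, as in Ref.~\cite{BK2007}. As a solution of the Einstein equations
it would need a source violating the null energy condition, because a metric
on the three-torus with nonnegative Ricci curvature is flat (Bochner's
theorem). Second, the results concern the one-particle spectrum and the
classical field equations. Loop corrections, which renormalize $\kt$, have
not been calculated. Third, the $\mathsf{O}(|\mathbf{k}|l)$ corrections in
\eqref{eq:bands} need not be isotropic.

In summary, every isotropic modified Maxwell theory with $-1<\kt<1$, together
with its minimal coupling to standard Dirac fields, is the long-wavelength
limit of ordinary Maxwell--Dirac theory on an analytic, topologically
trivial spacetime. The relation between $\kt$ and the metric is given exactly
by \eqref{eq:fast} and \eqref{eq:slow}. The whole interior of the consistency
range of Ref.~\cite{KS2011} is therefore realized by spacetime models.

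\appendix

\section{Low-energy spectrum}\label{app:spectrum}

We work on one cell in the variable $\xi$. A Bloch function is
$e^{iK\cdot\xi}$ times a periodic function, where
$K=l\,\mathbf{k}\in[-\frac12,\frac12]^3$. Norms are $L^2$ norms, and the
constants $C$ depend only on $p,q,u,r$.

The operator $D=-i\sum_iU_i\alpha_i\partial_{\xi_i}$ is elliptic, and it is
symmetric because $\partial_{\xi_i}U_i=0$. We first show that every Bloch
spinor satisfies
\begin{equation}\label{eq:coercive}
\|\nabla_\xi\chi\|\leq C\,\|D\chi\|\,.
\end{equation}
Introduce $\eta$ by $d\eta=u\,d\xi_2$. This preserves the period and changes
norms by bounded factors. The coefficients of $u^{-1}D$ do not depend on
$\eta$, so it suffices to treat one Fourier mode $e^{i\mu\eta}$, with $\mu$
real. On it, $u^{-1}D$ acts as
\begin{equation}
D_\mu=D_\perp+\mu\,r\,\alpha_2\,,\qquad
D_\perp=-i\,(p\,\alpha_1\partial_1+q\,\alpha_3\partial_3)\,.
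\end{equation}
Since $D_\perp$ is symmetric and anticommutes with $\alpha_2$, the product
$\alpha_2D_\perp$ is antisymmetric. Thus
$\mathrm{Re}\int\chi^\dagger\alpha_2D_\mu\chi=\mu\int r|\chi|^2$. This gives
$|\mu|\,\|\chi\|\leq C\|D_\mu\chi\|$, and hence also
$\|D_\perp\chi\|\leq C\|D_\mu\chi\|$. Furthermore,
\begin{equation}
\int\frac{|D_\perp\chi|^2}{pq}
=\int\Big(\frac pq\,|\partial_1\chi|^2+\frac qp\,|\partial_3\chi|^2\Big)
+2\,\mathrm{Re}\int\partial_1\chi^\dagger\alpha_1\alpha_3\,\partial_3\chi\,.
\end{equation}
In the last integral, two partial integrations interchange $\partial_1$ and
$\partial_3$. As $\alpha_1\alpha_3$ is anti-Hermitian, the integral equals
minus its complex conjugate and drops out. This proves \eqref{eq:coercive}.
In particular, the periodic zero modes of $D$ are exactly the constants.

The Dirac Hamiltonian is $l^{-1}w^{-1}D+m\beta$, which is self-adjoint with
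weight $w$. Its two terms anticommute, so $\omega_\psi^2=m^2+\lambda^2/l^2$,
where $\lambda$ is an eigenvalue of $w^{-1}D$. By \eqref{eq:coercive} and the
min--max principle, the ordered values $\lambda^2$ lie between fixed positive
multiples of their flat-space values. The latter are $|K+G|^2$ with
$G\in\mathbb{Z}^3$, each of multiplicity four. Since $|K+G|\geq\frac12$ for
$G\neq0$, the lower bounds of Result~I follow. On the periodic factor, the
Bloch momentum adds $\sum_iU_i\alpha_iK_i$ to $D$. Between constant spinors
this perturbation has the matrix
$\sum_i\av{U_i}\alpha_iK_i/\av{w}=\boldsymbol{\alpha}\cdot K$. Degenerate
perturbation theory gives $\lambda=\pm|K|+\mathsf{O}(K^2)$, which is
\eqref{eq:bands-dirac}.

For the photon, $\mathbf{F}=\mathbf{E}+i\mathbf{H}$ obeys
$i\varepsilon\,\partial_t\mathbf{F}=\curl\mathbf{F}$ and
$\dv(\varepsilon\mathbf{F})=0$. For $K\neq0$ the frequencies are $\lambda/l$,
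where $\lambda$ is a nonzero eigenvalue of $\varepsilon^{-1}\curl_\xi$. This
operator is self-adjoint with weight $\varepsilon$, and its kernel consists
of the gradients. The values $\lambda^2$ are the min--max values of
\begin{equation}
\frac{\int(\curl_\xi\mathbf{F})^\dagger\,\varepsilon^{-1}\curl_\xi\mathbf{F}}
{\min_\phi\int(\mathbf{F}+\nabla_\xi\phi)^\dagger\,\varepsilon\,
(\mathbf{F}+\nabla_\xi\phi)}
\end{equation}
on Bloch fields modulo gradients. Numerator and denominator are comparable
to those for $\varepsilon=1$. Hence the $\lambda^2$ are comparable to
$|K+G|^2$, now with multiplicity two, which gives the lower bounds.

To find the two lowest values, note that
$iK\times\mathbf{F}_0=\lambda\,\eb\,\mathbf{F}_0$ has a unit solution for
each of $\lambda=\pm(K\cdot\eb K/\det\eb)^{1/2}$. The field
$(\varepsilon-\eb)\mathbf{F}_0$ has zero average, and it has zero divergence
because $\partial_{\xi_i}\varepsilon_i=0$. So there is a periodic
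$\mathbf{F}_1=\mathsf{O}(K)$ with
$\curl_\xi\mathbf{F}_1=\lambda(\varepsilon-\eb)\mathbf{F}_0$. For
$\mathbf{F}=e^{iK\cdot\xi}(\mathbf{F}_0+\mathbf{F}_1)$ we get
\begin{equation}
(\curl_\xi-\lambda\varepsilon)\,\mathbf{F}
=e^{iK\cdot\xi}\,(iK\times\mathbf{F}_1-\lambda\varepsilon\,\mathbf{F}_1)
=\mathsf{O}(K^2)\,.
\end{equation}
By self-adjointness, there is an eigenvalue within $\mathsf{O}(K^2)$ of each
of the two values of $\lambda$. For small $K$ these eigenvalues are distinct,
nonzero, and of order $|K|$, so they are the two lowest. This proves
\eqref{eq:bands-photon}.

\section{Interacting fields}\label{app:dynamics}

We construct a two-scale expansion and then bound its remainder, following
the usual strategy of nonlinear geometric optics~\cite{Rauch2012}.

\medskip\noindent\emph{Expansion.}
Write $\chi=\sum_{j\geq0}l^j\chi_j(t,\mathbf{x},\xi)$, with coefficients
periodic in $\xi$, and likewise for $\mathbf{A}$,
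$\mathbf{E}=-\partial_t\mathbf{A}$, $\mathbf{H}$, $\mathbf{J}$, and $\rho$.
The substitution $\nabla\to\nabla_x+l^{-1}\nabla_\xi$ turns \eqref{eq:MD}
into
\begin{subequations}\label{eq:hier}
\begin{align}
iD\chi_{j+1}&=-w(\partial_t+im\beta)\chi_j
-\sum_iU_i\alpha_i\big[\partial_{x^i}\chi_j-iQ\,(A_i\chi)_j\big]\,,
\label{eq:h1}\\
\curl_\xi\mathbf{H}_{j+1}&=\varepsilon\,\partial_t\mathbf{E}_j
-\curl_x\mathbf{H}_j+\mathbf{J}_j\,,\label{eq:h2}\\
\curl_\xi\mathbf{A}_{j+1}&=\varepsilon\,\mathbf{H}_j-\curl_x\mathbf{A}_j\,,
\label{eq:h3}\\
\dv_\xi(\varepsilon\mathbf{E}_{j+1})&=\rho_j-b_j
-\dv_x(\varepsilon\mathbf{E}_j)\,.\label{eq:h4}
\end{align}
\end{subequations}
Here $(A_i\chi)_j$ is the coefficient of $l^j$ in the product, and $b_j$ is
the average of $\rho_j$ over both $\mathbf{x}$ and $\xi$. If \eqref{eq:h1}
holds up to index $j$, then so does charge conservation at order $l^j$:
\begin{equation}\label{eq:cont}
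\partial_t\rho_j+\dv_x\mathbf{J}_j+\dv_\xi\mathbf{J}_{j+1}=0\,,
\qquad\text{and hence}\quad\partial_tb_j=0\,.
\end{equation}

The kernel of $D$ consists of the constants. So \eqref{eq:hier} can be solved
for the fields of order $j+1$ under two conditions:
\begin{itemize}
\item[$(\mathrm{M}_j)$] all four right-hand sides have zero $\xi$-average;
\item[$(\mathrm{D}_j)$] the right-hand sides of \eqref{eq:h2} and
\eqref{eq:h3} have zero $\xi$-divergence.
\end{itemize}
At order zero, take the given $\xi$-independent solution. Then
$(\mathrm{M}_0)$ is the set of effective equations. Both $(\mathrm{D}_0)$ and
\eqref{eq:hier} for $j=-1$ follow from
$\partial_{\xi_i}U_i=\partial_{\xi_i}\varepsilon_i=0$.

Suppose that the fields are known up to order $j$ and satisfy
$(\mathrm{M}_j)$ and $(\mathrm{D}_j)$. Equations
\eqref{eq:h1}--\eqref{eq:h3} fix the fields of order $j+1$ up to
$\xi$-gradients in $\mathbf{H}_{j+1}$ and $\mathbf{A}_{j+1}$, and up to
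$\xi$-independent terms $\hat\chi$, $\hat{\mathbf{A}}$, $\hat{\mathbf{H}}$.
Fix the gradient in $\mathbf{H}_{j+1}$ by the elliptic equation
\begin{equation}\label{eq:h5}
\dv_\xi(\varepsilon\mathbf{H}_{j+1})=-\dv_x(\varepsilon\mathbf{H}_j)\,,
\end{equation}
which is solvable because
$\av{\varepsilon\mathbf{H}_j}=\curl_x\av{\mathbf{A}_j}$. Equation
\eqref{eq:h4} similarly fixes the time derivative of the gradient in
$\mathbf{A}_{j+1}$, and we set that gradient to zero at $t=0$. The hatted
terms enter neither equation, since $\varepsilon$ times a constant vector has
zero $\xi$-divergence.

We next check $(\mathrm{D}_{j+1})$, using $\dv_\xi\curl_x=-\dv_x\curl_\xi$.
For \eqref{eq:h3}, the divergence in question is
$\dv_\xi(\varepsilon\mathbf{H}_{j+1})+\dv_x(\varepsilon\mathbf{H}_j)$, which
vanishes by \eqref{eq:h5}. For \eqref{eq:h2}, it is
\begin{equation}
\partial_t\dv_\xi(\varepsilon\mathbf{E}_{j+1})
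+\dv_x\curl_\xi\mathbf{H}_{j+1}+\dv_\xi\mathbf{J}_{j+1}
=\partial_t(\rho_j-b_j)+\dv_x\mathbf{J}_j+\dv_\xi\mathbf{J}_{j+1}\,,
\end{equation}
by \eqref{eq:h2} and \eqref{eq:h4}. This vanishes by \eqref{eq:cont}.

The first three conditions in $(\mathrm{M}_{j+1})$ read
\begin{subequations}\label{eq:lin}
\begin{align}
&\big[\partial_t+im\beta+\boldsymbol{\alpha}\cdot(\nabla-iQ\mathbf{A}_0)\big]
\hat\chi-iQ\,\boldsymbol{\alpha}\cdot\hat{\mathbf{A}}\,\chi_0=S_1\,,\\
&\eb\,\partial_t\hat{\mathbf{E}}-\curl\hat{\mathbf{H}}
+2Q\,\mathrm{Re}\,(\chi_0^\dagger\boldsymbol{\alpha}\hat\chi)=S_2\,,\\
&\eb\,\hat{\mathbf{H}}-\curl\hat{\mathbf{A}}=S_3\,,\label{eq:lin3}
\end{align}
\end{subequations}
with $\hat{\mathbf{E}}=-\partial_t\hat{\mathbf{A}}$ and known smooth sources
$S_1,S_2,S_3$. Replacing \eqref{eq:lin3} by its time derivative gives a
linear symmetric hyperbolic system for
$(\hat\chi,\hat{\mathbf{A}},\hat{\mathbf{E}},\hat{\mathbf{H}})$. It has a
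smooth solution on $[0,T]$ for any smooth initial data. At $t=0$, take
$\hat\chi=0$ and $\hat{\mathbf{A}}=0$, and determine $\hat{\mathbf{H}}$ from
\eqref{eq:lin3}. Choose the initial $\hat{\mathbf{E}}$ to satisfy the fourth
condition,
\begin{equation}\label{eq:meangauss}
\dv_x\av{\varepsilon\mathbf{E}_{j+1}}=\av{\rho_{j+1}}-b_{j+1}\,.
\end{equation}
This is possible because the right-hand side has zero integral over the box.
Equation \eqref{eq:h1} can now be solved at index $j+1$, so \eqref{eq:cont}
holds at that index. Its $\xi$-average, combined with the second condition of
$(\mathrm{M}_{j+1})$, shows that \eqref{eq:meangauss} persists for all $t$.
This completes the induction.

\medskip\noindent\emph{Truncation.}
On the box, use the norm
$\|V\|^2=\sum_{|\gamma|\leq2}\|(l\partial_x)^\gamma V\|_{L^2}^2$. It is
$l^{3/2}$ times the Sobolev $H^2$ norm in the variable $\xi$. Hence, with
constants independent of $l$,
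\begin{equation}\label{eq:sobolev}
\sup|V|\leq C\,l^{-3/2}\|V\|\,,\qquad
\|VV'\|\leq C\,l^{-3/2}\|V\|\,\|V'\|\,.
\end{equation}
Let $\chi_*$ and $\mathbf{A}_*$ be the sums over $j\leq4$, evaluated at
$\xi=\mathbf{x}/l$. Put $\mathbf{E}_*=-\partial_t\mathbf{A}_*$ and
\begin{equation}
\mathbf{H}_*=\varepsilon^{-1}\curl\mathbf{A}_*
=\sum_{j\leq3}l^j\,\mathbf{H}_j+l^4\,\varepsilon^{-1}\curl_x\mathbf{A}_4\,.
\end{equation}
Then $V_*=(\chi_*,\mathbf{A}_*,\mathbf{E}_*,\mathbf{H}_*)$ differs from the
given effective solution by $\mathsf{O}(l)$ uniformly, and its derivatives
$(l\partial_x)^\gamma V_*$ are bounded uniformly in $l$. It satisfies
\eqref{eq:H} exactly, and \eqref{eq:dirac} and \eqref{eq:ampere} up to errors
of norm $\mathsf{O}(l^3)$. The error $g$ in Gauss's law (left-hand side minus
right-hand side) has zero box average and norm $\mathsf{O}(l^4)$.

Let $V=(\chi,\mathbf{A},\mathbf{E},\mathbf{H})$ solve \eqref{eq:dirac},
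\eqref{eq:ampere}, $\partial_t\mathbf{A}=-\mathbf{E}$, and
$\varepsilon\,\partial_t\mathbf{H}=-\curl\mathbf{E}$. As initial data take
$V_*(0)$, with $\mathbf{E}_*$ replaced by
$\mathbf{E}_*-\varepsilon^{-1}\nabla\Delta^{-1}g$. This change has norm
$\mathsf{O}(l^4)$. The constraints \eqref{eq:H} and \eqref{eq:gauss} now hold
exactly at $t=0$, and the evolution preserves them. The system is semilinear
and symmetric hyperbolic, so $V$ exists and is smooth as long as $\|V\|$
stays finite.

\medskip\noindent\emph{Remainder.}
Write the system as $\partial_tV=\mathcal{P}V+\mathcal{N}(V)$, where
$\mathcal{P}$ contains the spatial derivatives. The term $\mathcal{N}$ is a
polynomial of degree two with smooth periodic coefficients in $\xi$. The
group $e^{t\mathcal{P}}$ is bounded in $\|\cdot\|$, uniformly in $t$ and $l$.
Indeed, it leaves $\mathbf{A}$ unchanged, and ellipticity gives the norm
equivalences
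\begin{subequations}
\begin{align}
\|\chi\|_{H^2}&\asymp\|\chi\|_w+\|(w^{-1}D)^2\chi\|_w\,,\\
\|\mathbf{F}\|_{H^2}&\asymp\|\mathbf{F}\|_\varepsilon
+\|(\varepsilon^{-1}\curl_\xi)^2\mathbf{F}\|_\varepsilon
+\|\dv_\xi(\varepsilon\mathbf{F})\|_{H^1}\,.
\end{align}
\end{subequations}
All norms here are taken in the variable $\xi$, and the subscripts $w$ and
$\varepsilon$ denote weighted $L^2$ norms. The constants do not depend on
$N$, because elliptic estimates are local and the coefficients are periodic.
Every term on the right is conserved by $e^{t\mathcal{P}}$. A similar device
is used in Ref.~\cite{APR2012}.

For $Z=V-V_*$, Duhamel's formula and \eqref{eq:sobolev} now give
\begin{equation}
\|Z(t)\|\leq C\,l^3+C\int_0^t\big(\|Z\|+l^{-3/2}\|Z\|^2\big)\,dt'\,.
\end{equation}
As long as $\|Z\|\leq l^{3/2}$, Gronwall's inequality yields
$\|Z\|\leq Ce^{2CT}l^3$. For small $l$ this is below $\frac12l^{3/2}$, so the
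solution and the bound extend to all of $[0,T]$. By \eqref{eq:sobolev},
$\sup|V-V_*|=\mathsf{O}(l^{3/2})$, which proves Result~II.

\end{document}
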